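# The two-variable zeta function of a number field: irreducibility, a Torelli theorem, and the maximum of $h^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero divisor of the two-variable zeta function of every number field is a single irreducible curve of multiplicity one. For $\mathbb Q$ this is the hypothesis proposed by Lagarias and Rains. We then show that this function, and even the germ of its zero curve at one point, determines the field up to isomorphism. Finally, we prove the van der Geer–Schoof conjecture on the maximum of $h^0$ for totally real and CM fields, and so for all abelian fields.

## 1. Introduction

Let $K$ be a number field of degree $n$, with ring of integers $O$, absolute discriminant $d$ and group of roots of unity $\mu$. The letter $\iota$ runs over the $n$ embeddings $K\to\mathbb C$.

An *Arakelov divisor* is a pair $D=(I,b)$, where $I$ is a fractional ideal and $b=(b_\iota)$ is a vector of positive reals with $b_{\bar\iota}=b_\iota$. Divisors are added by multiplying their components. Their quotient by the principal divisors $(f^{-1}O,(|\iota f|^2))$ is $\operatorname{Pic}(K)$. Following van der Geer and Schoof [GS], put
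$$\|f\|_D^2=\sum_\iota b_\iota|\iota f|^2,\qquad N(D)=e^{\deg D}=N(I)^{-1}\prod_\iota b_\iota^{-1/2},\qquad h^0(D)=\log\sum_{f\in I}e^{-\pi\|f\|_D^2}.$$
Let $\kappa$ be the inverse different with $b=1$, and put $h^1(D)=h^0(\kappa-D)$. The *two-variable zeta function* is
$$Z_K(w,s)=\int_{\operatorname{Pic}(K)}e^{(w-s)h^0(D)+s\,h^1(D)}\,dD\qquad(\Re w<\Re s<0).$$
We normalize Haar measure so that the classes with $0\le\deg D\le1$ have mass one. The function
$$\xi_K(w,s)=\frac{s(s-w)}{2w}Z_K(w,s)$$
is entire on $\mathbb C^2$. Its zero set $\mathcal Z_K$ meets the line $w=1$ in the nontrivial zeros of the Dedekind zeta function $\zeta_K$.

### The zero divisor

Lagarias and Rains [LR, §8] proposed that $\mathcal Z_{\mathbb Q}$ is irreducible of multiplicity one. Using a numerical computation, they showed that the seventh and eighth zeros of $\zeta$ lie on one component. Their question led Naumann [Na] to prove the analogue for curves over finite fields, where the function is essentially a polynomial. To my knowledge the statement was not known for any number field.

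**Theorem A.** *For every number field $K$, the analytic curve $\mathcal Z_K$ is irreducible, and $\xi_K$ vanishes on it with multiplicity one.*

In particular, all nontrivial zeros of the Riemann zeta function are analytic continuations of one another in the variable $w$.

### The meaning of the second variable

Lagarias and Rains also ask what arithmetic information $w$ encodes [LR, §1, question (2)]. The slice $w=1$ does not determine the field. For example, $\mathbb Q(\sqrt[8]{97})$ and $\mathbb Q(\sqrt[8]{1552})$ are non-isomorphic and have the same Dedekind zeta function [Pe]. Known analytic reconstructions use additional $L$-series [C+]. We show that the second variable supplies everything that is missing.

**Theorem B.** *For number fields $K$ and $K'$ the following are equivalent.*

1. $K\cong K'$.
2. *The set $\mathcal Z_K\cap\mathcal Z_{K'}$ has an accumulation point in $\mathbb C^2$.*
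3. $Z_K=Z_{K'}$.
4. *$Z_K(k,s)=Z_{K'}(k,s)$ for all positive integers $k$.*

Thus the motion of a single zero of $\zeta_K$, for $w$ near $1$, determines $K$.

### The maximum of $h^0$

Van der Geer and Schoof conjectured [GS, §5] that if $K$ is Galois over $\mathbb Q$ or over an imaginary quadratic field, then $h^0$ attains its maximum on $\operatorname{Pic}^0(K)$ at the trivial class. This was known for quadratic fields [Fr], quadratic extensions of imaginary quadratic fields [Tr], cyclic cubic fields [TT] and imaginary cyclic sextic fields [TTF]. All of these have unit rank at most two.

**Theorem C.** *Let $K$ be totally real or CM, of degree $n\ge4$, and suppose that $\operatorname{Aut}(K)$ is transitive on the infinite places. Then $h^0(D)<h^0(0)$ for every nontrivial class $D\in\operatorname{Pic}^0(K)$.*

With [Fr] and [TT] for $n=2,3$, this proves the conjecture whenever $K$ is totally real or CM. That includes all abelian fields and all Galois fields of odd degree. We do not prove the conjecture for totally complex fields that are not CM.

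## 2. Standard facts

Put $m=n/2$ and $\sigma=\Re s$. We omit the subscript $K$ when the field is fixed.

Let $X$ be the compact set of classes of degree $\frac12\log d$, with its invariant probability measure. It is preserved by $D\mapsto D^*=\kappa-D$. For $D\in X$ put
$$\theta_D(t)=\sum_{f\in I}e^{-\pi t\|f\|_D^2},\qquad \lambda_D=\pi\min_{0\ne f\in I}\|f\|_D^2 .$$
Poisson summation gives $\theta_{D^*}(1/t)=t^m\theta_D(t)$. The numbers $\lambda_D$ are bounded above, and the inequality of the means gives $\lambda_D\ge\lambda:=\pi n d^{-1/n}$.

The following formulas are in [De, §3], up to normalization:
$$Z(w,s)=m\int_X\int_0^\infty\theta_D(t)^w\,t^{ms}\frac{dt}t\,dD\qquad(\Re w<\sigma<0),\tag{1}$$
$$Z(w,s)=\frac{w}{s(s-w)}+m\int_X\int_1^\infty(\theta_D(t)^w-1)\big(t^{ms}+t^{m(w-s)}\big)\frac{dt}t\,dD,\tag{2}$$
and, for $\sigma>\max(0,\Re w)$,
$$Z(w,s)=m\int_X\int_0^\infty(\theta_D(t)^w-1)\,t^{ms}\frac{dt}t\,dD=d^{s/2}\int_{\operatorname{Pic}(K)}(e^{wh^0(D)}-1)N(D)^{-s}dD.\tag{3}$$
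By (2), $\xi(w,s)=\xi(w,w-s)$, the function $\xi(w,\cdot)$ has order at most one, and
$$\xi(w,0)=\xi(w,w)=\tfrac12 .\tag{4}$$

The function $\Lambda(s):=Z(1,s)$ is a positive constant times
$$d^{s/2}\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}\zeta_K(s).$$
So for $\sigma\ge2$, Stirling's formula gives
$$\log\Lambda(s)=ms\log\frac{ms}{e\lambda}+O(\log|s|),\qquad \frac{\Lambda'}{\Lambda}(s)=m\log s+O(1).\tag{5}$$

## 3. Proof of Theorem A

We use the coordinates $(a,s)$, where $a=s-w$. By (4), $\mathcal Z$ misses the lines $a=0$ and $s=0$. (Naumann's algebraic proof also uses a line on which the function is constant.) We show that the part of $\mathcal Z$ over a small punctured disc $0<|a|<\epsilon$ is connected, and that every component of $\mathcal Z$ meets this part.

### 3.1. An asymptotic formula

Let $\chi(s)=1$ if $\sigma>|s|^{1/2}$, and $\chi(s)=0$ otherwise. For $\sigma\ge2$ put
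$$\Psi_a(s)=\log s+\log\Lambda(s)+ma\log\log s .$$

**Proposition 1.** *There are $\epsilon_0\in(0,1]$ and $R_0>4$ such that, for $0<|a|\le\epsilon_0$ and $|s|\ge R_0$,*
$$a(\log s)^{ma}Z(s-a,s)=1+E_1+\chi(s)\,a\,e^{\Psi_a(s)}(1+E_2),\qquad |E_1|,|E_2|\le\tfrac1{10}.$$

*Proof.* All estimates are uniform for $0<|a|\le1$ and $D\in X$, and $o(\cdot)$ refers to $|s|\to\infty$. The letters $c,C$ denote positive constants. Since $\log s=(1+o(1))\log|s|$, it suffices to prove
$$aZ(s-a,s)=(\log|s|)^{-ma}\big(1+O(|a|)+o(1)\big)+\chi(s)\,as\Lambda(s)(1+o(1)).\tag{6}$$
By complex conjugation we may assume that $\phi=\arg s$ lies in $[0,\pi]$. Note that $w=s(1+o(1))$.

**Step 1: the contour.** For $\Re t\ge\frac12$, the function $\theta_D-1$ and its first two derivatives are $O(e^{-\lambda_D\Re t})$. This follows by termwise comparison with $t=\frac12$ and compactness of $X$. For real $t\ge\frac12$, both $\theta_D-1$ and $-\theta_D'$ are $\gg e^{-\lambda_Dt}$.

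Hence there are $\eta,R_1>0$ such that $\Re\theta_D\ge\frac12$ on
$$\{\Re t\ge\tfrac12,\ |\Im t|\le\eta\}\cup\{\Re t\ge R_1\}.$$
On this set $\ell_D=\log\theta_D$ is holomorphic and satisfies the same estimates as $\theta_D-1$. Put
$$g_D(t)=\ell_D(t)+m\log t=\ell_{D^*}(1/t).$$
The integrand of (1) is then $e^{wg_D(t)}t^{ma}$.

For small $\alpha>0$, consider the path consisting of

- the arc $t=1/(u-i\sin\alpha)$, with $u$ decreasing from $\infty$ to $\cos\alpha$, which joins $0$ to $e^{i\alpha}$;
- the ray $t=re^{i\alpha}$, $r\ge1$.

On the arc, Taylor's formula for $\ell_{D^*}$ at $u$ gives
$$\Re g_D\asymp e^{-\lambda_{D^*}u},\qquad \Im g_D\asymp\alpha\, e^{-\lambda_{D^*}u}.\tag{7}$$
On the ray, $g_D(re^{i\alpha})=g_D(r)+i\alpha rg_D'(r)+O(\alpha^2)$. Here $g_D(r)\gg1$. Also $rg'_D(r)\asymp1$, because it is positive and tends to $m$.

We can therefore make the following choices, in this order.

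- Fix $\alpha\le1$ so small that $g_D$ is holomorphic between the path and the positive axis, and $0<\arg g_D\le\pi/4$ on the path.
- Fix $R\ge\max(R_1,e)$ such that $|\ell_D(t)|\le m\alpha/8$ for $\Re t\ge R$. Let $\tau$ be the point of the ray with real part $R$, and let $\gamma$ be the part of the path from $0$ to $\tau$.
- Fix $\delta>0$ such that $\arg g_D\ge3\delta$ on $\gamma$, and such that
$$\cos\psi\,\log(R/\cos\psi)-\alpha\sin\psi\le-\alpha/2\qquad(\pi/2-\delta\le\psi<\pi/2).\tag{8}$$

Cauchy's theorem applied to (1) gives $Z=A+B$, where
$$A=\frac{\tau^{ma}}a+m\int_X\int_\gamma(e^{wg_D}-1)t^{ma}\frac{dt}t\,dD,\qquad B=-\frac{\tau^{ms}}s+m\int_X\int_\tau^{e^{i\alpha}\infty}(e^{w\ell_D}-1)t^{ms}\frac{dt}t\,dD .$$
Both integrals are entire, so this identity holds whenever $as\ne0$.

**Step 2: the term $A$.** Suppose first that $\phi\ge\pi/2-\delta$. For large $|s|$ we have $\pi/2+\delta\le\arg(wg_D)\le5\pi/4+\delta$ on $\gamma$. Hence
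$$\Re(wg_D)\le-c|wg_D|.$$
On the straight part of $\gamma$ this gives $|e^{wg_D}|\le e^{-c|s|}$.

On the arc put $u_D=\lambda_{D^*}^{-1}\log|s|$. By (7), $|wg_D|\asymp e^{\lambda_{D^*}(u_D-u)}$. So $e^{wg_D}-1$ for $u\ge u_D$, and $e^{wg_D}$ for $u\le u_D$, are both $O(e^{-\lambda|u-u_D|})$.

Let $t_D$ be the point of the arc with $u=u_D$. The contribution of $D$ to $A$ is
$$\frac{t_D^{ma}}a+m\int_0^{t_D}(e^{wg_D}-1)t^{ma}\frac{dt}t+m\int_{t_D}^\tau e^{wg_D}t^{ma}\frac{dt}t=\frac{t_D^{ma}}a+O\big(u_D^{-m\Re a-1}\big).$$
Since $t_D^{ma}=(\log|s|)^{-ma}\lambda_{D^*}^{ma}(1+o(1))$, we obtain
$$aA=(\log|s|)^{-ma}\big(1+O(|a|)+o(1)\big).$$

Now suppose that $\phi<\pi/2-\delta$. By (5), $e^{C|s|}=o(|\Lambda(s)|)$ for every $C$. The trivial estimate therefore gives
$$aA=\tau^{ma}+O(|a|e^{C|s|})=(\log|s|)^{-ma}+o(|a\Lambda(s)|).$$

**Step 3: the term $B$ for $\sigma\le|s|^{1/2}$.** On the ray beyond $\tau$,
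$$|e^{w\ell_D}-1|\ll|s|\,e^{m\alpha|w|/8}e^{-\lambda r\cos\alpha},\qquad |t^{ms}|=r^{m\sigma}e^{-m\alpha\Im s}.$$
If $\sigma\le0$, then $|t^{ms}|\le e^{-m\alpha|s|}$, because $r\ge e$ and $\alpha\le1$. If $0\le\sigma\le|s|^{1/2}$, then $\Im s\sim|s|$ and $\int_1^\infty e^{-\lambda r\cos\alpha}r^{m\sigma}dr\le e^{o(|s|)}$. In both cases $B=O(e^{-c|s|})$.

**Step 4: the term $B$ for $\sigma>|s|^{1/2}$.** Call a quantity *negligible* if it is $O(e^{-c|s|})+o(|\Lambda(s)|)$. We show that $B-w\Lambda(s)$ is negligible. Together with Steps 2 and 3, this proves (6).

Let $J$ be the vertical segment from $\tau$ to $Rs/\sigma$. Its length is $O(|s|)$. On $J$ we have $|t^{ms}|\le e^{-m\alpha|s|/2}$ if $\phi\ge\pi/2-\delta$, by (8), and $|t^{ms}|\le e^{C|s|}$ otherwise. Hence
$$|s|^3e^{m\alpha|w|/8}\max_J|t^{ms}|\quad\text{is negligible.}\tag{9}$$

Write $e^{w\ell_D}-1=w(\theta_D-1)+G_D$. For $\Re t\ge R$ we have
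$$|G_D(t)|\ll|s|^2e^{-2\lambda\Re t}e^{|w\ell_D(t)|}.$$
Rotate the path in (3) for $Z(1,s)$ through the angle $\alpha$. Since $|\theta_D(t)-1|\ll|t|^{-m}$ on the segment $(0,\tau]$, the term $w(\theta_D-1)$ contributes $w\Lambda(s)+O(|w\tau^{ms}|)$ to $B$. This error and $\tau^{ms}/s$ are negligible by (9).

For $G_D$, move the path to $J$ followed by the ray $t=xs/\sigma$, $x\ge R$. The integral over $J$ is negligible by (9). On the new ray $\Re t=x$, and (5) gives
$$|t^{ms}|=(x/\sigma)^{m\sigma}|s^{ms}|\le|s|^{C}\,|\Lambda(s)|\Big(\frac{e\lambda x}{m\sigma}\Big)^{m\sigma}.\tag{10}$$

Put $x_1=\lambda^{-1}\log|s|$. For $x\ge x_1$ we have $w\ell_D=O(1)$, and
$$\int_0^\infty e^{-2\lambda x}\Big(\frac{e\lambda x}{m\sigma}\Big)^{m\sigma}\frac{dx}x=\Big(\frac e{2m\sigma}\Big)^{m\sigma}\Gamma(m\sigma)\ll2^{-m\sigma}.$$
As $\sigma>|s|^{1/2}$, this range is negligible.

For $R\le x\le x_1$ we use $|G_D|\ll|s|^2e^{m\alpha|w|/8}$ and distinguish two cases. If $\sigma\ge|s|/\sqrt{\log|s|}$, the last factor in (10) is at most $\exp(-c|s|\sqrt{\log|s|})$. Otherwise
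$$\log|t^{ms}|\le m\sigma\log(x_1|s|/\sigma)-m\phi\,\Im s=-(m\pi/2+o(1))|s|.$$
In either case this range is negligible too. ∎

### 3.2. The zeros near $a=0$

**Proposition 2.** *For small $\epsilon>0$, the set $\mathcal Z_\epsilon=\mathcal Z\cap\{|a|<\epsilon\}$ is nonempty and connected, and $d\xi\ne0$ at each of its points.*

*Proof.* Enlarge $R_0$ so that $\Re\Psi_a'>0$ for $\sigma>R_0^{1/2}$ and $|a|\le1$. This is possible by (5). Integrating $\Psi'_a$ along segments shows that $\Psi_a$ is injective on this half-plane. The half-plane contains
$$\Omega=\{|s|>R_0,\ \sigma>|s|^{1/2}\}.$$

By (5), there is an $M$ independent of $a$ with $\Re\Psi_a\le M$ on $\partial\Omega$. Also $\Psi_a(s)\to\infty$ as $s\to\infty$ in $\overline\Omega$, and $\Re\Psi_a\to+\infty$ along the real axis. So $\Psi_a(\Omega)$ meets $\{\Re z>M\}$ in a nonempty open and closed subset. It therefore contains $\{\Re z>M\}$.

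Choose $\epsilon<\min(\epsilon_0,e^{-M-1})$ so small that $\xi\ne0$ for $|a|<\epsilon$ and $|s|\le R_0$. This is possible by (4). By Proposition 1, every $(a,s)\in\mathcal Z_\epsilon$ has $s\in\Omega$, and $z=\Psi_a(s)$ satisfies
$$|1+ae^z|\le\tfrac1{10}(1+|ae^z|).$$
This implies $|1+ae^z|\le2/9$. Hence there is exactly one logarithm $\beta$ of $a$ with
$$|z+\beta-\pi i|<\tfrac12.\tag{11}$$

Conversely, let $\Re\beta<\log\epsilon$ and put $a=e^\beta$. The closure of the disc (11) lies in $\{\Re z>M\}$. On its boundary,
$$|1+ae^z|\ge2-e^{1/2}>\tfrac1{10}(1+e^{1/2})\ge\tfrac1{10}(1+|ae^z|).$$
By Proposition 1 and Rouché's theorem in the variable $z$, the function $s\mapsto\xi(s-a,s)$ has exactly one zero $s(\beta)\in\Omega$ satisfying (11), and this zero is simple.

By uniqueness and the implicit function theorem, $s(\beta)$ is holomorphic. Thus $\beta\mapsto(e^\beta,s(\beta))$ maps a half-plane continuously onto $\mathcal Z_\epsilon$. ∎

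### 3.3. End of the proof

Let $Y$ be an irreducible component of $\mathcal Z$. We show that $Y$ meets $\mathcal Z_\epsilon$ by a classical argument of Hartogs. Since $Y$ misses $s=0$, it contains no line $a=\text{const}$. Define
$$V(a)=\max\{-\log|s|:(a,s)\in Y\},$$
with $V(a)=-\infty$ if the set is empty. As $Y$ is closed and misses $s=0$, the function $V$ is upper semicontinuous on $\mathbb C$.

Suppose that $V(a_0)$ is attained at $s_0$. Near $(a_0,s_0)$, the curve $Y$ is the zero set of a Weierstrass polynomial $P(a,s)$, monic of some degree $k$ in $s$. Then
$$V(a)\ge-\tfrac1k\log|P(a,0)|$$
near $a_0$, with equality at $a_0$. The right side is harmonic. Hence $V$ is subharmonic.

Since $V\not\equiv-\infty$, it is not identically $-\infty$ on $|a|<\epsilon$. So every component meets $\mathcal Z_\epsilon$. By Proposition 2, $\mathcal Z_\epsilon$ is a connected set of smooth points of $\mathcal Z$ at which $d\xi\neq0$. Therefore there is exactly one component, and it has multiplicity one. ∎

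## 4. Proof of Theorem B

The implications 1⇒2 and 3⇒4 are clear.

Assume 2. By Theorem A, the functions $\xi_K$ and $\xi_{K'}$ have the same divisor. For fixed $w$, their quotient is a zero-free entire function of order at most one, so it equals $c_1e^{c_2s}$. The symmetry $s\mapsto w-s$ gives $c_2=0$, and (4) gives $c_1=1$. This proves 3.

It remains to prove 4⇒1.

### 4.1. Heights

For $P=[x_1:\dots:x_k]\in\mathbb P^{k-1}(K)$, put $\mathfrak a=\sum x_iO$ and
$$H(P)=N(\mathfrak a)^{-1}\prod_\iota\Big(\sum_i|\iota x_i|^2\Big)^{1/2}.$$
We use the following known identity (compare [Ma]):
$$Z(k,s)=Z(1,s)\sum_{P\in\mathbb P^{k-1}(K)}H(P)^{-s}\qquad(\sigma>k).\tag{12}$$
To prove it, write $e^{kh^0(D)}-1$ as a sum over the nonzero vectors of $I^k$. The vectors on the line $P$ contribute $e^{h^0(D+E)}-1$, where $E=(\mathfrak a^{-1},(\sum_i|\iota x_i|^2)_\iota)$ has norm $H(P)^{-1}$. Now apply (3) and translate by $E$.

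Let $T_k\subset\mathbb P^{k-1}(K)$ be the set of points with no zero coordinate. The sum in (12) equals $\sum_j\binom kj\sum_{P\in T_j}H(P)^{-s}$. So the functions $Z(k,\cdot)$ determine all the numbers
$$N_k(h)=\#\{P\in T_k:H(P)^2=h\}.$$

The geometric mean is superadditive on $\mathbb R_{>0}^n$. Hence, if the coordinates of $P\in T_k$ are partitioned into blocks defining points $P_1,\dots,P_l$, then
$$H(P)^{2/n}\ge\sum_jH(P_j)^{2/n}.\tag{13}$$
Likewise, for $y\in K^*$,
$$H([1:y])^{2/n}\ge N(\mathfrak a)^{-2/n}\big(1+|N(y)|^{2/n}\big)\ge2.$$
Equality throughout holds exactly when $y$ is a unit with all $|\iota y|$ equal, that is, when $y\in\mu$. So $N_2$ determines $n$ and $|\mu|$. By Northcott's theorem there is also a $c_0>0$ with
$$H([1:y])^{2/n}\ge2+c_0\qquad(y\in K^*\setminus\mu).\tag{14}$$

### 4.2. Points of nearly minimal height

Let $O^\circ=O\setminus(\mu\cup\{0\})$. For $j\ge0$ and $y\in(O^\circ)^j$ put
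$$Q_y(x)=\prod_\iota\Big(x+\sum_{i=1}^j(|\iota y_i|^2-1)\Big).$$
The coefficient of $x^{n-1}$ is $\sum_i(\|y_i\|_0^2-n)$. Each term of this sum is positive and bounded away from zero. So only finitely many tuples, of all lengths together, give the same polynomial. Let $r_j(Q)$ be the number of $j$-tuples with $Q_y=Q$.

**Lemma 3.** *Let $Q$ be a monic real polynomial of degree $n$. For all large $k$,*
$$N_k(Q(k))=\sum_{j\ge0}\binom kj|\mu|^{k-j-1}r_j(Q).$$

*Proof.* Fix $C$ with $Q(k)\le(k+C)^n$ for large $k$. Let $P\in T_k$ satisfy $H(P)^2=Q(k)$.

Choose a maximal family of disjoint pairs of coordinates whose ratios are not in $\mu$. By (13) and (14), it has at most $C/c_0$ pairs. By maximality, the remaining coordinates lie in one coset of $\mu$. After scaling, all but at most $j_0=2C/c_0$ coordinates therefore lie in $\mu$.

Now $\mathfrak a\supseteq O$. If $\mathfrak a\ne O$, then $H(P)^{2/n}\ge4^{1/n}(k-j_0)$, which is impossible for large $k$. So all coordinates lie in $O$. Each coordinate $x_i\notin\mu$ satisfies
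$$(k-j_0)^{n-1}\big(k-j_0+|\iota x_i|^2\big)\le(k+C)^n,$$
so $|\iota x_i|$ is bounded independently of $k$.

The tuple $y$ of coordinates outside $\mu$ thus lies in a finite set independent of $k$, and $H(P)^2=Q_y(k)$. For large $k$, the equality $Q_y(k)=Q(k)$ then forces $Q_y=Q$.

Conversely, a $j$-tuple with $Q_y=Q$ can be completed by roots of unity to a vector of length $k$ in $\binom kj|\mu|^{k-j}$ ways. Each such vector defines a point with $H^2=Q(k)$. For large $k$, two of these vectors define the same point exactly when they differ by a factor in $\mu$. ∎

The polynomials $\binom kj$ in $k$ are linearly independent. So the numbers $N_k(h)$ determine $r_1(Q)$ for every $Q$. Condition 4 therefore implies that $K$ and $K'$ have the same degree, and that:

> (∗) For every $y\in O^\circ$ there is an integer $z$ of $K'$ whose $n$ conjugates have the same multiset of absolute values as those of $y$.

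### 4.3. Recovering the field

Regard $K$ as a subfield of $\mathbb C$, and let $K_1,\dots,K_l$ be the images of $K'$ in $\mathbb C$. This list is stable under complex conjugation. Suppose that $K$ is not in it.

Let $L\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ containing all these fields. Since the degrees agree, $K$ contains neither $K_j$ nor $\overline{K_j}$. A group is not the union of two proper subgroups. So for each $j$ some $g_j\in\operatorname{Gal}(L/K)$ acts nontrivially on both $K_j$ and $\overline{K_j}$.

By Chebotarev's theorem, choose primes $\mathfrak P_j$ of $L$ with Frobenius $g_j$, lying over distinct unramified rational primes $p_j$. Then $\mathfrak P_j\cap K$ has norm $p_j$. The primes $\mathfrak P_j\cap K_j$ and $\mathfrak P_j\cap\overline{K_j}$ have norms divisible by $p_j^2$.

By the Chinese remainder theorem, choose $y\in O$ which, for every $j$, has valuation $1$ at $\mathfrak P_j\cap K$ and valuation $0$ at the other primes over $p_j$. Then no $p_j^2$ divides $N(y)$.

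By (∗), for some $j$ there is an integer $z\in K_j$ with $z\bar z=y\bar y$ and $|N(z)|=|N(y)|$. Since $y\in\mathfrak P_j$, either $z$ or $\bar z$ lies in $\mathfrak P_j$. In both cases $p_j^2$ divides $N(z)$, a contradiction. Hence $K\cong K'$. ∎

## 5. Proof of Theorem C

This section is independent of §§2–4. Throughout, $K$ is totally real or CM, and $n\ge4$.

Let $D=(I,b)$ have degree zero. To each nonzero $f\in I$ attach the vector $q=(b_\iota|\iota f|^2)\in\mathbb R^n_{>0}$ and the integral ideal $\mathfrak b=fI^{-1}$. Let $\nu(q)$ be the number of $\mu$-orbits of elements with vector $q$, and put $\Delta(q)=\sum_\iota q_\iota-n$. Then
$$e^{h^0(D)}=1+|\mu|e^{-\pi n}S(D),\qquad S(D)=\sum_q\nu(q)e^{-\pi\Delta(q)}.$$
Clearly $S(0)>1$. We first show that $S(D)<1$ away from the trivial class, and then treat a neighbourhood of that class.

### 5.1. Basic inequalities

Complex conjugation is an automorphism of $K$ that commutes with every $\iota$. We claim that for distinct vectors $q,q'$,
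$$\prod_\iota q_\iota=N(\mathfrak b)^2\ge\nu(q)^2,\qquad\prod_\iota|q_\iota-q'_\iota|\ge1.\tag{15}$$
The second inequality holds because $f\bar f-f'\bar f'$ is a nonzero element of $I\bar I$.

For the first, note that $q$ determines $\mathfrak b\bar{\mathfrak b}$. By Kronecker's theorem, $q$ and $\mathfrak b$ together determine $f$ up to $\mu$. If a pair $\mathfrak p\ne\bar{\mathfrak p}$ occurs in $\mathfrak b\bar{\mathfrak b}$ with exponent $j$, it gives $j+1$ choices for $\mathfrak b$. It also contributes a factor $N(\mathfrak p)^j\ge j+1$ to $N(\mathfrak b)$. So $\nu(q)\le N(\mathfrak b)$.

Put $\Delta^*=\Delta-\pi^{-1}\log\nu$, so that $S(D)=\sum_q e^{-\pi\Delta^*(q)}$. Since $\Delta\ge\sum\log q_\iota$, we have
$$\Delta\ge\Delta^*\ge\log N(\mathfrak b)\ge0.\tag{16}$$

Next, Poisson summation shows that $\beta^{n/2}\sum_{f\in I}e^{-\beta\|f\|_D^2}$ increases with $\beta$. Differentiating, as in Banaszczyk [Ba], gives
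$$\sum_{f\ne0}(2\beta\|f\|_D^2-n)e^{-\beta\|f\|_D^2}\le n.$$
Take $\beta=\frac12$ and $\beta=\frac23$, and use $|\mu|\ge2$. This yields
$$\sum_q\nu\,\Delta\, e^{-\Delta/2}\le\frac n2e^{n/2},\qquad\sum_q\nu\,(n+4\Delta)e^{-2\Delta/3}\le\frac{3n}2e^{2n/3}.\tag{17}$$

The next lemma adapts the discriminant method of Schur and Siegel [Si]. We apply it to several lattice vectors at one place, in place of the conjugates of one number.

**Lemma 4.** *For any $k$ distinct vectors $q_1,\dots,q_k$ we have $\sum_i\big(\frac n2-\Delta^*(q_i)\big)\le1.02\,n$. If $k\le2$, the sum is at most $0.764\,n$.*

*Proof.* The case $k=1$ follows from (16). Let $\alpha>0$ and $p=\alpha+k-1$. By Stieltjes' theorem on the zeros and discriminant of the Laguerre polynomials [Sz, §§6.7, 6.71],
$$\max_{x_i>0}\ \prod_ix_i^\alpha e^{-x_i}\prod_{i<j}(x_i-x_j)^2=e^{-kp}\,\Pi,\qquad\Pi=\prod_{j=1}^kj^j(\alpha+j-1)^{\alpha+j-1}.$$
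Rescaling so that $\sum x_i=kp$, we obtain, for all positive $x_i$,
$$\frac1k\sum_ix_i\ge c\,\Big(\prod_ix_i^\alpha\prod_{i<j}(x_i-x_j)^2\Big)^{1/(kp)},\qquad c=p\,\Pi^{-1/(kp)}.$$
Apply this to $x_i=q_{i,\iota}$ and sum over $\iota$. The inequality of the means and (15) give
$$\sum_i(n+\Delta(q_i))\ge knc\prod_i\nu(q_i)^{2\alpha/(kpn)}\ge knc+\frac{2\alpha c}p\sum_i\log\nu(q_i).$$
So if $2\alpha c/p\ge1/\pi$, the sum in the lemma is at most $k(\frac32-c)n$.

For $k=2$ take $\alpha=4$. Then $c=\sqrt5/2$, and $3-\sqrt5<0.764$.

In general take $\alpha=k+1$, so that $p=2k$ and $\Pi=\prod_{j\le p}j^j$. The fourth derivative of $x\log x$ is positive, so Euler–Maclaurin summation gives
$$\log\Pi\le\Big(\frac{p^2}2+\frac p2+\frac1{12}\Big)\log p-\frac{p^2}4+\frac14 .$$
Hence
$$\log c\ge\frac12-\frac{\log p}p-\frac{\log p+3}{6p^2}.$$
In particular $2\alpha c/p\ge c>1/\pi$. Using $c\ge\frac43(1+\log c-\log\frac43)$, we get
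$$k\Big(\frac32-c\Big)\le\frac23\log p-0.058\,p+\frac{\log p+3}{9p}.$$
For $p=4,6,8,10,12$ the right side is less than $0.82,\ 0.94,\ 1,\ 1.015,\ 1.012$ respectively. It decreases for $p\ge12$. ∎

### 5.2. Away from the trivial class

**Lemma 5.** *If $\Delta^*(q)\ge0.07$ for all $q$, then $S(D)<1$.*

*Proof.* Put $z(q)=\max(0,\frac n2-\Delta^*(q))$ and $\Phi(z)=e^{-\pi n/2}(e^{\pi z}-1)$. Then
$$S(D)\le\sum_q\Phi(z(q))+\sum_q\nu(q)\min\big(e^{-\pi n/2},e^{-\pi\Delta(q)}\big).$$

Arrange the $z(q)$ in decreasing order. By the hypothesis and Lemma 4, their partial sums are at most those of the sequence
$$0.5n-0.07,\quad0.264n+0.07,\quad0.256n,\quad0,\quad0,\ \dots$$
The function $\Phi$ is convex and increasing, with $\Phi(0)=0$. By weak majorization, the first sum is at most
$$e^{-0.07\pi}+e^{-\pi(0.236n-0.07)}+e^{-0.244\pi n}<0.803+0.065+0.047.$$

For the second sum let $\psi(x)=(n+4x)e^{-2x/3}$. This function is log-concave, and $\psi(0)\ge\psi(n/2)$ because $n\ge4$. So $\psi\ge\psi(n/2)$ on $[0,n/2]$. Also $\psi(x)e^{\pi x}$ is increasing. Hence
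$$\min(e^{-\pi n/2},e^{-\pi x})\le e^{-\pi n/2}\,\psi(x)/\psi(n/2)\qquad(x\ge0).$$
By (17), the second sum is at most $\frac12e^{-(\pi/2-1)n}<0.051$. Altogether $S(D)<0.966$. ∎

### 5.3. Near the trivial class

By Lemma 5 we may assume that some $q$ has $\Delta^*(q)<0.07$. By (16), the corresponding $f$ generates $I$, and $\nu(q)=1$. So we may take $D=(O,(e^{y_\iota}))$, where
$$\sum_\iota y_\iota=0,\qquad\Delta_1:=\sum_\iota(e^{y_\iota}-1-y_\iota)<0.07 .$$

Let $r$ be the Euclidean norm of $y$. It is positive because $D$ is nontrivial. Since $(e^x-1-x)/x^2$ is increasing, $\Delta_1\ge e^{-r}-1+r$. As $e^{-0.4}-0.6>0.07$, it follows that
$$\omega:=(r/0.4)^2<1,\qquad\Delta_1\ge0.07\,\omega .$$
By concavity,
$$1-e^{-\pi\Delta_1}\ge(1-e^{-0.07\pi})\,\omega>0.197\,\omega.\tag{18}$$

From now on $q$, $\nu$ and $\Delta$ refer to the *trivial* divisor. So $q$ is the vector of conjugates of a totally positive integer $f\bar f$. Let $\mathbf 1=(1,\dots,1)$, and let $v(q)$ be the distance from $q$ to the line $\mathbb R\mathbf 1$. Since $e^{y_\iota}\ge1+y_\iota$,
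$$S(D)\le e^{-\pi\Delta_1}+\sum_{q\ne\mathbf 1}\nu(q)\,e^{-\pi\Delta(q)}e^{-\pi\langle q,y\rangle}.$$

As in [TT], we average over the orbits of $\operatorname{Aut}(K)$. The functions $\nu$, $\Delta$ and $v$ are constant on each orbit. By transitivity, the mean of $q$ over an orbit lies in $\mathbb R\mathbf 1$. So $\langle q,y\rangle$ has mean zero, and its absolute value is at most $rv$. By convexity, the mean of $e^{-\pi\langle q,y\rangle}$ is at most
$$\cosh(\pi rv)\le1+\omega\big(\cosh(0.4\pi v)-1\big)\le1+\tfrac12\omega\,e^{0.4\pi v}.$$
Combining this with (18) gives
$$S(D)-S(0)<\omega(\Sigma-0.197),\qquad\Sigma=\frac12\sum_{q\ne\mathbf 1}\nu(q)\,e^{-\pi\Delta(q)+0.4\pi v(q)}.\tag{19}$$

It remains to show that $\Sigma<0.197$. We use a theorem of Smyth [Sm]: if the conjugates of a totally positive algebraic integer other than $1$ have mean less than $1.77$, then it is a root of one of the following four polynomials. The last two columns are computed from the coefficients.

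| polynomial | $\Delta/n$ | $v^2/n$ |
|---|---|---|
| $x^2-3x+1$ | $1/2$ | $5/4$ |
| $x^3-5x^2+6x-1$ | $2/3$ | $14/9$ |
| $x^4-7x^3+13x^2-7x+1$ | $3/4$ | $43/16$ |
| $x^4-7x^3+14x^2-8x+1$ | $3/4$ | $35/16$ |

These roots are units, so $\nu\le1$ for them by (15). A polynomial of degree $j$ with entries $A,B$ therefore contributes at most $\frac j2\exp(-\pi An+0.4\pi\sqrt{Bn})$ to $\Sigma$. This bound decreases for $n\ge4$. The total is less than $0.056$ for $n=4$, and less than $0.004$ for $n\ge6$. For $n=5$ none of these roots lies in $K$.

Every other $q\neq\mathbf 1$ has $\Delta\ge0.77n$. Since $\Delta$ is an integer, we have $\Delta\ge\Delta_0$, where $\Delta_0=4$ for $n=4,5$ and $\Delta_0=0.77n$ for $n\ge6$.

For such a $q$, let $x$ be the Euclidean norm of $q-\mathbf 1$. The function $(u-\log(1+u))/u^2$ decreases for $u>-1$, and $\log(1+x)\le\log6+(x-5)/6$. Hence
$$\Delta\ge\sum_\iota(q_\iota-1-\log q_\iota)\ge x-\log(1+x)\ge\tfrac56x+\tfrac56-\log6 .$$
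So $v\le x\le1.2\Delta+1.151$, and the term of $q$ in $\Sigma$ is at most $2.13\,\nu\, e^{-0.52\pi\Delta}$.

Since $0.52\pi-\frac12>1.133$, the first inequality in (17) bounds the sum of these terms by
$$\frac{2.13\,n}{2\Delta_0}\exp\Big(\frac n2-1.133\,\Delta_0\Big)<\begin{cases}0.085,&n=4,\\0.175,&n=5,\\0.149,&n\ge6.\end{cases}$$
In every case $\Sigma<0.175$. By (19), $S(D)<S(0)$. ∎

Theorem C gives a sharp arithmetic form of the inequality $h^0(D)\le\deg D+1$ for curves.

**Corollary.** *If $K$ is Galois over $\mathbb Q$ and is totally real or CM, then every Arakelov divisor satisfies $h^0(D)\le h^0(0)+\max(0,\deg D)$.*

*Proof.* When the metric is scaled up, $h^0$ decreases, and $h^0-\deg$ increases by Poisson summation. Rescale $D$ to degree zero. Then apply Theorem C, or [Fr] and [TT] if $n=2,3$. For $n=1$ the group $\operatorname{Pic}^0$ is trivial. ∎
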